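\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Irreducible local diffusion and complex conjugation]{Irreducible Local Diffusion of Hyperbolic PDE's\\ and Complex Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L67; 58K05; 14P25}

\begin{abstract}
V.A.~Vassiliev has shown that in odd-dimensional spaces the diffusion of waves at a parabolic singularity of a wavefront can be invisible at all simpler points nearby. His proof enumerates morsifications by computer. We give a short proof by hand, common to all parabolic classes. Diffusion is detected by one closed $1$-form. Sharpness at the simpler points holds because complex conjugation acts as $-1$ on their vanishing homology.
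\end{abstract}

\maketitle

\section{Introduction}

The theory of lacunas, founded by I.G.~Petrovskii \cite{Pet} and developed by M.~Atiyah, R.~Bott and L.~G{\aa}rding \cite{ABG70,ABG73}, asks from which sides of a wavefront the fundamental solution of a hyperbolic equation continues regularly across it. At a simple singularity of a generic wavefront, the answer can be read off from the neighbouring smooth points and cuspidal edges \cite{V92}. Answering a question of V.P.~Palamodov, V.A.~Vassiliev \cite{V20} proved that this fails for the parabolic singularities $P_8$, $X_9$, $J_{10}$ in spaces of odd dimension. We reprove his theorem in full, without morsifications and without a computer.

\subsection{Hyperbolic operators and sharpness (after \cite{ABG70,ABG73})}

Let $F$ be a strictly hyperbolic operator with constant coefficients in $\R^N$, and $E(F)$ its principal fundamental solution. The real zeros of the principal symbol of $F$ form a smooth hypersurface $A^*(F)\subset\check\R P^{N-1}$. The projectivized \emph{wavefront} $W^*(F)\subset\R P^{N-1}$ consists of the hyperplanes tangent to $A^*(F)$. Outside the cone over it, $E(F)$ is analytic. We do not distinguish subsets of $\R P^{N-1}$ from the cones over them in the half-space of the Cauchy problem.

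A \emph{local component} at a point $Y\in W^*(F)$ is a connected component of the complement of $W^*(F)$ in a small ball around $Y$. The solution is (holomorphically) \emph{sharp} at $Y$ in this component if it agrees there with a function analytic in a whole neighbourhood of $Y$. This implies $C^\infty$-sharpness. Otherwise the solution has (holomorphic) \emph{diffusion}. Sharpness in a larger domain at its boundary point $Y$ means sharpness in each local component at $Y$ contained in this domain.

\subsection{Generating families}

Let the hyperplane $X\in W^*(F)$ touch $A^*(F)$ at a single real point; this is understood whenever we speak of the singularity class of $X$. Put $n=N-2$. In suitable affine coordinates centered at the tangency point, $X$ is given by $\xi_0=0$ and $A^*(F)$ by $\xi_0=f(\xi_1,\dots,\xi_n)$. The \emph{generating function} $f$ has a critical point at $0$, and its class is by definition the class of $X$. The hyperplanes $\xi_0=\lambda_0+\sum\lambda_j\xi_j$ fill a neighbourhood of $X$, and $\lambda=(\lambda_0,\dots,\lambda_n)$ are coordinates in it. Such a hyperplane belongs to $W^*(F)$ exactly when
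\[
f_\lambda=f-\lambda_0-\lambda_1\xi_1-\dots-\lambda_n\xi_n
\]
has a real critical point near $0$ with critical value $0$.

The wavefront is \emph{projective versal} at $X$ if the family $f_\lambda$ is a versal deformation of $f$. Recall \cite{AVG1} that versality means that any other deformation is induced from this one by a map of parameters and a parameter-dependent change of variables. For real analytic families these maps can be taken real analytic.

\subsection{Parabolic singularities and main result}

A real \emph{parabolic} singularity is a germ that in suitable local coordinates equals $\varphi+Q$, or $-(\varphi+Q)$ in the case of the class $-X_9$. Here $\varphi$ is taken from Table~\ref{tab}, and $Q$ is a non-degenerate quadratic form in the remaining variables. The subscript in the name of a class is its Milnor number $\mu$.

\begin{table}[ht]
\caption{Real parabolic classes}\label{tab}
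\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
Class & $\varphi$ & Modulus\\
\hline
$P_8^1$; $P_8^2$ & $\xi_1^3+\xi_2\xi_3(\alpha\xi_1+\xi_2+\xi_3)$ & $\alpha>-3$; $\alpha<-3$\\
$\pm X_9$ & $\xi_1^4+\alpha\xi_1^2\xi_2^2+\xi_2^4$ & $\alpha>-2$, $\alpha\ne2$\\
$X_9^1$ & $\xi_1\xi_2(\xi_1^2+\alpha\xi_1\xi_2+\xi_2^2)$ & $|\alpha|<2$\\
$X_9^2$ & $\xi_1\xi_2(\xi_1+\xi_2)(\xi_1+\alpha\xi_2)$ & $0<\alpha<1$\\
$J_{10}^3$ & $\xi_1(\xi_1-\xi_2^2)(\xi_1-\alpha\xi_2^2)$ & $0<\alpha<1$\\
$J_{10}^1$ & $\xi_1(\xi_1^2+\alpha\xi_1\xi_2^2+\xi_2^4)$ & $|\alpha|<2$\\
\hline
\end{tabular}
\end{table}

\begin{Theorem}[Vassiliev \cite{V20}]\label{main}
Let $N$ be odd, and let $W^*(F)$ have a parabolic singularity at $X$. Assume that either
\begin{enumerate}
\item[a)] the positive inertia index of $Q$ is odd, or
\item[b)] the class of $X$ is $X_9^1$, $X_9^2$, $J_{10}^3$ or $J_{10}^1$.
\end{enumerate}
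Then
\begin{enumerate}
\item[1)] $E(F)$ has holomorphic diffusion at $X$ in every local component;
\item[2)] if $W^*(F)$ is projective versal at $X$, then there is a local component $C$ at $X$ such that $E(F)$ is sharp in $C$ at every point of the wavefront in the boundary of $C$, other than the parabolic points of the same class as $X$.
\end{enumerate}
\end{Theorem}

\subsection{Earlier proofs and the present one}

Statement~1 goes back to \cite{APLT,V16}. We keep the idea used there, that the \emph{boundary} of the Petrovskii cycle is an obstruction to sharpness. In those works it is evaluated class by class from intersection matrices of vanishing cycles. We integrate a closed form over it instead. The form itself is well known: it is the holomorphic differential of the elliptic curve attached to the singularity, see \cite{Saito} and \cite[Section~11]{Weber}.

In \cite{V20}, Statement~2 is reduced by the results of \cite{V92} to smooth points and cuspidal edges. Bad points of these two kinds are then excluded by seven runs of programs listing virtual morsifications, and $P_8^2$ requires a further argument. The later classification of all local components at parabolic points \cite{V22,V25} also rests on such programs. We replace the reduction and the enumeration by Proposition~\ref{sharp}, which handles all simple boundary points at once.

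Our tools are classical. E.~Looijenga \cite{Loo} described the components near real simple singularities by the action of complex conjugation on vanishing homology. The orthogonality of the real locus to anti-invariant classes is a basic fact in the topology of real surfaces, cf.~\cite{Arn}. The singular surfaces in Section~\ref{examples} are affine parts of del Pezzo surfaces with singularities $3A_2$, $A_7$, $A_8$, which go back to P.~Du~Val \cite{DuVal}. What we add is the observation that these tools suffice for Theorem~\ref{main}. The results taken without proof are the general Propositions~\ref{crit}--\ref{facts} and the basic theory of Milnor fibers and versal deformations. All of them predate \cite{V20} and underlie the proof given there as well.

\section{Topological reformulations}

\subsection{Petrovskii classes and Milnor fibers}

Let $h$ be a real analytic function of $m$ variables, extended to $\C^m$, with an isolated critical point at a real point and with critical value $0$. Let $B$ be a small ball around this point, and $\tilde h$ a much smaller real perturbation of $h$ for which the \emph{Milnor fiber} $V=\tilde h^{-1}(0)\cap B$ is non-singular. This fiber is homotopy equivalent to a wedge of $\mu(h)$ spheres of dimension $m-1$. Hence a class in $\tilde H_{m-1}(V,\partial V)$ vanishes if its intersection indices with all of $\tilde H_{m-1}(V)$ vanish. Homology is integral unless stated otherwise.

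The \emph{even Petrovskii class} in $\tilde H_{m-1}(V,\partial V)$ is represented by the real locus $V\cap\R^m$, oriented by the form $d\xi_1\wedge\dots\wedge d\xi_m/d\tilde h$. The \emph{odd Petrovskii class} is the element of the same group whose Leray tube is the sum of two copies of $\R^m\cap B$, pushed off $V$ to opposite sides, see \cite[Section~2]{V16}. We use it only through the next two propositions.

\begin{Proposition}[\cite{ABG73,V86}]\label{crit}
Let $N$ be odd, and let $Y$ be a point of $W^*(F)$ equal or close to $X$. Let $a_1,\dots,a_r$ be the real critical points of $f_Y$ with critical value $0$, all isolated in $\C^n$. Let $\lambda$ be a generic point sufficiently close to $Y$. Then $E(F)$ is sharp at $Y$ in the local component containing $\lambda$ if and only if, for each $j$, the odd Petrovskii class of $f_\lambda$ as a perturbation of the germ $(f_Y,a_j)$ is zero.
\end{Proposition}

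\begin{Proposition}[{\cite[Section~V.1.7]{APLT}, \cite[Section~2]{V16}}]\label{stab}
Let $s,t$ be new variables. The odd class of $\tilde h$ vanishes if and only if the even class of $\tilde h+s^2-t^2$ does. The even class of $\tilde h$ vanishes if and only if the even class of $\tilde h\pm(s^2+t^2)$ does.
\end{Proposition}

\begin{Proposition}[see \cite{AVG1,AVG2}]\label{facts}\quad
\begin{enumerate}
\item[1.] Each critical point of a small perturbation of a parabolic singularity is either simple or parabolic of the same class.
\item[2.] For $m=3$, the intersection form on $H_2(V)$ is negative definite if the singularity is simple, and has a kernel of rank $2$ if it is parabolic.
\end{enumerate}
\end{Proposition}

\subsection{Reduction to three surfaces}

From now on we assume the hypotheses of Theorem~\ref{main}. Consider the following polynomials, with real $a$ and $b\neq0$. Each is quasihomogeneous of degree $1$ with the indicated weights of $x,y,z$.
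\begin{equation}\label{three}
\begin{array}{lll}
P_8: & g=yz(ax+y+z)+x^3, & (1/3,\ 1/3,\ 1/3);\\[2pt]
X_9: & g=(x^2+ay^2)^2-z^2+by^4,\quad & (1/4,\ 1/4,\ 1/2);\\[2pt]
J_{10}: & g=(axy+bx^3)^2-z^2+y^3, & (1/6,\ 1/3,\ 1/2).
\end{array}
\end{equation}

\begin{Lemma}\label{reduce}
After a possible change of the sign of $f$, there are real analytic coordinates, depending analytically on $\lambda$, in which
\[
f_\lambda+s^2-t^2=g_\lambda(x,y,z)+Q'.
\]
Here $g_\lambda$ is a deformation of one of the polynomials \eqref{three}, and $Q'$ is a non-degenerate form in the other variables with both inertia indices even. If $f_\lambda$ is versal, then so is $g_\lambda$.
\end{Lemma}

\begin{proof}
Reversing the coordinate $\xi_0$ replaces $f$ by $-f$. This turns $-X_9$ into $+X_9$. In Case~(b) the rank $N-4$ of $Q$ is odd, so one of $\pm Q$ has odd positive index. We may therefore assume that $f=\varphi+Q$, that the positive index of $Q$ is odd, and that $\varphi$ is a polynomial from Table~\ref{tab} or, in Case~(b), the negative of one.

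By the Morse lemma with parameters, $f_\lambda=\varphi_\lambda+Q$, where $\varphi_\lambda$ is a deformation of $\varphi$, versal if $f_\lambda$ is. For $P_8$ put $g_\lambda=\varphi_\lambda$ and $Q'=Q+s^2-t^2$. For the other classes put $z=t$, $g_\lambda=\varphi_\lambda-z^2$ and $Q'=Q+s^2$. In both cases $Q'$ has even rank $N-3$ and even positive index. It remains to bring $g_0$ to the form \eqref{three}. For $P_8$ it has this form already.

For $X_9$ it is enough, by completing the square, to write $\varphi$ as $x^4+\beta x^2y^2+\beta' y^4$; then $b\ne0$ because the critical point is isolated. For $+X_9$ this is the given form. Otherwise $\varphi$ has real zero lines. Take a sector between neighbouring zero lines in which $\varphi>0$ as the positive quadrant. Then $\varphi=\xi_1\xi_2(c_1\xi_1^2+c_2\xi_1\xi_2+c_3\xi_2^2)$ with $c_1,c_3>0$. Rescale $\xi_2$ to make $c_1=c_3$, and put $\xi_1=x+y$, $\xi_2=x-y$. The result is even in $y$ and positive on the $x$-axis, so rescaling $x$ gives the required form.

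For $J_{10}$, changing the sign of $\xi_1$ if necessary, we have $\varphi=\xi_2^6\,q(\xi_1/\xi_2^2)$, where $q$ is a monic cubic with simple roots. The function $\sqrt q$ is concave just to the right of the largest real root and convex near $+\infty$. So its second derivative vanishes at some $w_0$ in between. Let $\ell(w)=a(w-w_0)+b$ be its tangent there; then $b>0$. The monic cubic $q-\ell^2$ has a triple root at $w_0$, so $q=\ell^2+(w-w_0)^3$. Put $x=\xi_2$ and $y=\xi_1-w_0\xi_2^2$.
\end{proof}

Fix a Milnor ball $B\subset\C^3$ for $g=g_0$. For small real $\lambda$ put
\[
V_\lambda=g_\lambda^{-1}(0)\cap B,\qquad P_\lambda=V_\lambda\cap\R^3 .
\]
Let $\Sigma$ be the set of real $\lambda$ for which $V_\lambda$ is singular. It is nowhere dense, and the wavefront is the part of it where $V_\lambda$ has a real singular point. Lemma~\ref{reduce} and Proposition~\ref{stab}, applied at each such point, give Proposition~\ref{crit} the following form.

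\medskip
\noindent\textbf{Criterion.} \emph{Let $\lambda\notin\Sigma$ be sufficiently close to $Y\in W^*(F)$. Then $E(F)$ is sharp at $Y$ in the local component containing $\lambda$ if and only if, for the Milnor ball $B'$ of each real singular point of $V_Y$, the oriented surface $P_\lambda\cap B'$ is zero in $H_2(V_\lambda\cap B',V_\lambda\cap\partial B')$.}

\subsection{Proof of Statement 1 of Theorem \ref{main}}

By the Criterion with $Y=X$, it suffices to prove the following.

\begin{Proposition}\label{boundary}
For all small $\lambda$, the curve $\partial P_\lambda$ is non-zero in $H_1(\partial V_\lambda)$.
\end{Proposition}

\begin{proof}
The pairs $(\partial V_\lambda,\partial P_\lambda)$ form a trivial fiber bundle over a neighbourhood of $\lambda=0$, so we may take $\lambda=0$. The curve $\partial P_0$ is non-empty, since $g$ takes both signs on the sphere $\partial B\cap\R^3$.

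On the smooth surface $g^{-1}(0)\setminus\{0\}$ consider the holomorphic form $\Omega=dx\wedge dy\wedge dz/dg$ and the Euler field $e=w_1x\partial_x+w_2y\partial_y+w_3z\partial_z$, where $w_i$ are the weights in \eqref{three}. In all three cases $w_1+w_2+w_3=1$. Thus the flow of $e$ multiplies $dx\wedge dy\wedge dz$ and $g$ by the same factor, and preserves $\Omega$. Since $d\Omega=0$, Cartan's formula shows that $\omega=\iota_e\Omega$ is closed.

The real surface $P_0\setminus\{0\}$ is oriented by $\Omega$, and $e$ is tangent to it and points outward along $\partial P_0$. So $\omega$ is positive on the oriented curve $\partial P_0$, and $\int_{\partial P_0}\omega>0$.
\end{proof}

\section{Proof of Statement 2 of Theorem \ref{main}}

Now $g_\lambda$ is versal. Complex conjugation $\sigma$ acts on $V_\lambda$. It preserves the orientation, because the complex dimension is even, and so it preserves intersection indices.

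\begin{Definition}
A point $\lambda\notin\Sigma$ is \emph{split} if, for each $\gamma\in H_2(V_\lambda)$, the class $\gamma+\sigma\gamma$ lies in the kernel of the intersection form.
\end{Definition}

Statement~2 is the combination of Propositions~\ref{exist} and~\ref{sharp} below.

\subsection{Examples}\label{examples}

\begin{Proposition}\label{exist}
There are split points arbitrarily close to $X$.
\end{Proposition}

\begin{proof}
It suffices to find a small $\lambda\notin\Sigma$ and $\mu-2$ classes in $H_2(V_\lambda)$ that are reversed by $\sigma$ and have a non-degenerate intersection matrix. Indeed, by Proposition~\ref{facts}, the space $H_2(V_\lambda;\Q)$ is then the direct sum of their span and the kernel. The operator $1+\sigma$ kills the first summand and preserves the second.

Such classes occur on the model surface
\begin{equation}\label{model}
uv+p(x)=0,\qquad p(x)=c\,x(x-1)\cdots(x-k),\quad c\in\R\setminus\{0\}.
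\end{equation}
This surface is non-singular and contains the spheres
\[
\Delta_j=\{x\in[j-1,j],\ |u|=|v|,\ uv=-p(x)\},\qquad j=1,\dots,k.
\]
They are the standard vanishing cycles of $A_k$, so their intersection matrix is non-degenerate. Conjugation maps $\Delta_j$ to itself, fixing $x$ and changing the sign of $\arg u$. Hence $\sigma\Delta_j=-\Delta_j$.

To place these spheres in a Milnor fiber, take a small $\tau>0$ and perturb the polynomials \eqref{three} to
\[
\begin{array}{ll}
P_8: & G=yz(ax+y+z-\tau)+x^3,\\[2pt]
X_9: & G=(x^2+ay^2-\tau y)^2-z^2+by^4,\\[2pt]
J_{10}: & G=(axy+bx^3-\tau y)^2-z^2+y^3.
\end{array}
\]
At certain marked points of the plane $x=0$ we complete $x$ to real local coordinates $(x,u,v)$ in which
\begin{equation}\label{Ak}
G=uv+cx^{k+1}+(\text{terms of weight}>k+1),\qquad c\neq0,
\end{equation}
where $x$ has weight $1$ and $u,v$ have weight $(k+1)/2$.
\begin{itemize}
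\item For $P_8$ mark $(0,0,0)$, $(0,\tau,0)$ and $(0,0,\tau)$. At each of them exactly two of the factors $y$, $z$, $ax+y+z-\tau$ vanish. Let $u$ be one of these two, and $v$ the product of the other two factors. Then $G=uv+x^3$, so $k=2$ and $c=1$.
\item For $X_9$ and $J_{10}$ mark the origin. Let $A$ be the expression in brackets, and put $u=A-z$, $v=A+z$. Solve the equation $A=(u+v)/2$ for $y$. Up to terms of higher weight this gives $y=x^2/\tau$ for $X_9$ and $y=bx^3/\tau$ for $J_{10}$. So \eqref{Ak} holds with $k=7$, $c=b/\tau^4$ and with $k=8$, $c=b^3/\tau^3$, respectively.
\end{itemize}
The sum of the numbers $k$ over the marked points is $6$, $7$ or $8$, which is $\mu-2$ in each case.

Now fix $\tau$, take a much smaller $\varepsilon>0$, and put
\[
G_\varepsilon=G-cx^{k+1}+c\,x(x-\varepsilon)\cdots(x-k\varepsilon).
\]
By \eqref{Ak}, in the coordinates at each marked point we have
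\[
\varepsilon^{-(k+1)}\,G_\varepsilon\big(\varepsilon x,\ \varepsilon^{(k+1)/2}u,\ \varepsilon^{(k+1)/2}v\big)\longrightarrow uv+p(x)\qquad(\varepsilon\to0),
\]
with all derivatives, uniformly on compact sets. A compact $\sigma$-invariant part of a non-singular surface survives any small real perturbation of its equation. Namely, the shift along the normals embeds it into the perturbed surface, preserves orientation and commutes with $\sigma$. Applying this to a neighbourhood of the spheres in \eqref{model}, we get $k$ spheres in the smooth part of $G_\varepsilon^{-1}(0)$ near each marked point. Spheres near different points are disjoint. So we have $\mu-2$ spheres, reversed by $\sigma$, with a non-degenerate intersection matrix.

Finally, $G_\varepsilon-g$ is a polynomial of degree at most $8$ with arbitrarily small coefficients. By versality, a real analytic change of variables close to the identity turns $G_\varepsilon$ into some $g_\lambda$ with small $\lambda$. It takes our spheres into $V_\lambda$. They survive a further small shift of $\lambda$, by which we achieve $\lambda\notin\Sigma$.
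\end{proof}

\subsection{Sharpness at simple points}

\begin{Proposition}\label{sharp}
If a local component $C$ at $X$ contains a split point, then $C$ has the property required in Statement~$2$ of Theorem~$\ref{main}$.
\end{Proposition}

\begin{proof}
If $\lambda\in C\cap\Sigma$, then $V_\lambda$ has no real singular points, so it has at least two singular points, conjugate to each other. In a versal deformation the fibers with two singular points occur in codimension at least $2$. Hence $C\setminus\Sigma$ is connected. The action of $\sigma$ on $H_2(V_\lambda)$ is locally constant over this set, so all its points are split.

Let $Y\in W^*(F)$ be a boundary point of $C$ that is not a parabolic point of the class of $X$. By Proposition~\ref{facts}, each real singular point of $V_Y$ is simple. Let $B'$ be the Milnor ball of one of them, let $\lambda\in C\setminus\Sigma$ be very close to $Y$, and put $V'=V_\lambda\cap B'$, $P'=P_\lambda\cap B'$.

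Take any $\gamma\in H_2(V')$. Since $\lambda$ is split, the class $\gamma+\sigma\gamma$ has self-intersection $0$ in $V_\lambda$, and hence in $V'$. The form on $H_2(V')$ is negative definite, so $\sigma\gamma=-\gamma$. On the other hand, $\sigma$ fixes $P'$ pointwise. Therefore
\[
\langle P',\gamma\rangle=\langle\sigma P',\sigma\gamma\rangle=-\langle P',\gamma\rangle ,
\]
and $\langle P',\gamma\rangle=0$. As $\gamma$ was arbitrary, $P'$ is zero in $H_2(V',\partial V')$. By the Criterion, $E(F)$ is sharp at $Y$ in every local component contained in $C$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Arn} Arnold V.I., On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms, \emph{Funct. Anal. Appl.} \textbf{5} (1971), 169--176.

\bibitem{AVG1} Arnold V.I., Gusein-Zade S.M., Varchenko A.N., Singularities of differentiable maps, Vol.~I, Birkh\"auser, Boston, 1985.

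\bibitem{AVG2} Arnold V.I., Gusein-Zade S.M., Varchenko A.N., Singularities of differentiable maps, Vol.~II, Birkh\"auser, Boston, 1988.

\bibitem{ABG70} Atiyah M.F., Bott R., G{\aa}rding L., Lacunas for hyperbolic differential operators with constant coefficients.~I, \emph{Acta Math.} \textbf{124} (1970), 109--189.

\bibitem{ABG73} Atiyah M.F., Bott R., G{\aa}rding L., Lacunas for hyperbolic differential operators with constant coefficients.~II, \emph{Acta Math.} \textbf{131} (1973), 145--206.

\bibitem{DuVal} Du Val P., On isolated singularities of surfaces which do not affect the conditions of adjunction. I--III, \emph{Proc. Cambridge Philos. Soc.} \textbf{30} (1934).

\bibitem{Loo} Looijenga E., The discriminant of a real simple singularity, \emph{Compositio Math.} \textbf{37} (1978), 51--62.

\bibitem{Pet} Petrovskii I.G., On the diffusion of waves and the lacunas for hyperbolic equations, \emph{Mat. Sb.} \textbf{17(59)} (1945), 289--370.

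\bibitem{Saito} Saito K., Einfach-elliptische Singularit\"aten, \emph{Invent. Math.} \textbf{23} (1974), 289--325.

\bibitem{V86} Vassiliev V.A., Sharpness and the local Petrovskii condition for strictly hyperbolic operators with constant coefficients, \emph{Math. USSR Izv.} \textbf{28} (1987), 233--273.

\bibitem{V92} Vassiliev V.A., Geometry of local lacunae of hyperbolic operators with constant coefficients, \emph{Russian Acad. Sci. Sb. Math.} \textbf{75} (1993), 111--123.

\bibitem{APLT} Vassiliev V.A., Applied Picard--Lefschetz theory, \emph{Math. Surveys Monogr.}, Vol.~97, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{V16} Vassiliev V.A., Local Petrovskii lacunas close to parabolic singular points of the wavefronts of strictly hyperbolic partial differential equations, \emph{Sb. Math.} \textbf{207} (2016), 1363--1383, arXiv:1607.04042.

\bibitem{V20} Vassiliev V.A., New examples of irreducible local diffusion of hyperbolic PDE's, \emph{SIGMA} \textbf{16} (2020), 009, arXiv:1909.13211.

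\bibitem{V22} Vassiliev V.A., Complements of discriminants of real parabolic function singularities, arXiv:2208.10929.

\bibitem{V25} Vassiliev V.A., Complements of discriminants of real parabolic function singularities.~II, arXiv:2512.12738.

\bibitem{Weber} Weber A., Residue forms on singular hypersurfaces, arXiv:math/0301313.

\end{thebibliography}

\end{document}
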